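# Unlearnable phases beyond local queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar *et al.* proved that locally indistinguishable states defeat statistical queries on few spins, and argued that neural-network training is limited to such queries. We remove the restriction on queries. Suppose the global information in a state is destroyed by erasing a sparse random set of sites. We show that local decoy spins, which preserve both the phase and the original marginal, then hide it from every statistical query algorithm and from noisy stochastic gradient descent on any network. This applies throughout the $\mathbb Z_2$ strong-to-weak symmetry breaking phase, to finite-temperature Gibbs states of fixed parity, and to toric code syndromes at error rates above $1/3$. For networks with randomly initialized, site-resolved token tables, a single fixed target is hard: the KL divergence stays above $\log2-o(1)$ for superpolynomial time, and for exponential time in the Gibbs case. For distributions on local codes we determine the query complexity up to polynomial factors. Topological phases of such codes are learnable from local marginals and one global query per logical sector, so their hardness does require locality.

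---

*Introduction.—* When does a phase of matter obstruct learning? Kumar *et al.* [1] traced the obstruction to local indistinguishability (LI), the existence of globally distinct states with nearly equal few-body marginals. Their theorem concerns statistical queries (SQ) [2] that read few spins. Applying it to a neural network requires a further assumption: either the gradients are local, or the model stays a local Gibbs state during training. For unrestricted queries, Ref. [1] treats only two fixed points, the parity distribution and loop ensembles with a rigid constraint.

In this work we prove hardness across entire phases, with arbitrary queries and no assumption on the training trajectory. The main examples exhibit strong-to-weak spontaneous symmetry breaking (SWSSB) [3]. We also prove that the same strengthening is false for topological phases of local codes.

Our method is to give some spins a decoy, drawn from the same local conditional distribution. A learner that cannot tell spins from decoys must search exponentially many assignments. The difficulty of this search is given exactly by a $\chi^2$ divergence after random erasure.

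Several ingredients come from earlier work. Abbe and Boix-Adserà [4] bound equivariant gradient descent by a group alignment, building on Refs. [5,6]. Our Theorem 1 adapts their argument to density estimation and minibatches. The decoys are the knockoffs of statistical variable selection [7,8]. The lower bound for codes extends Sherstov's pattern matrix method [9], which was applied to correlational queries in Ref. [10]. Our light-cone arguments follow Sang *et al.* [11]. Fixed parities are known to be hard for particular shallow networks in supervised learning [12,13]. On the positive side, Hu *et al.* [14] learn the trivial phase and ask about topological ones. We answer the classical, query-complexity version of their question for code phases.

*Learning setup.—* States are distributions of $n$ spins on a $D$-dimensional lattice, and $\|\cdot\|$ is the $\ell_1$ norm. *Negligible* means $n^{-\omega(1)}$. An SQ learner submits any function with values in $[-1,1]$ and receives its mean to within a tolerance $\tau$.

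In *noisy training*, step $t$ draws $b$ fresh samples and computes

$$
Y_t=\frac1b\sum_{j=1}^b \operatorname{clip}_G\nabla_\theta\log p_{\theta_t}(x_j)+\sigma\xi_t . \tag{1}
$$

Here $\xi_t$ is standard Gaussian, and clipping limits the Euclidean norm to $G$. The next parameters may be any function of $\theta_0,Y_1,\dots,Y_t$, so momentum and Adam are allowed. We write $N=Tb$ for the number of samples used in $T$ steps, and $\kappa=G/(b\sigma)$.

Training is *symmetric* under a bijection $W$ of configurations if a permutation $\theta\mapsto W\theta$ of the parameters satisfies $p_{W\theta}=Wp_\theta$, preserves the law of the initialization, and commutes with the update rule. Consider an autoregressive network that reads and predicts the token at each site through tables with i.i.d. initial rows. Under the usual optimizers it is symmetric under all sitewise relabellings of tokens, whatever lies between the tables. A shared table also qualifies if each token carries the label of its site.

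Phases are defined by locally reversible circuits [11,14]. Such a circuit $\mathcal N=\mathcal N_d\cdots\mathcal N_1$ consists of layers of disjoint stochastic gates. Each gate $\nu$ in layer $t$ has a partner $\tilde\nu$ on the same support such that

$$
\|\tilde\nu\nu\rho_{t-1}-\rho_{t-1}\|\le\eta,\qquad \rho_t=\mathcal N_t\cdots\mathcal N_1\rho_0 .
$$

The *range* $\ell$ is the depth times the largest gate diameter. Within a phase, $\ell$ is at most polylogarithmic and $\eta$ is negligible.

*Hardness from erasure.—* A *mask* for a target $P$ consists of a distribution $Q$, a function $f\ge0$, and a random bijection $W$ with $WQ=Q$. Its error, alignment and gap are

$$
\varepsilon=\|P-Qf\|,\qquad
\lambda=\sup_{\phi}\frac{\mathbb E_W\big(\mathbb E_Q[\phi\,(f\circ W^{-1}-1)]\big)^2}{\mathbb E_Q\phi^2},\qquad
\Phi=\mathbb E_Q f\log f .
$$

If $\varepsilon=0$, then $\Phi=\mathrm{KL}(P\|Q)$.

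Suppose $\varepsilon$ and $\lambda$ are negligible and $f\le 2^{O(n)}$. Appendix A shows that an SQ learner given $WP$ needs $\Omega((\tau-\varepsilon)^2/\lambda)$ queries to improve on the gap. For noisy training of any network on $WP$, with $\kappa^2\le\frac12\log(1/\lambda)$, it gives

$$
\Pr\big[\mathrm{KL}(WP\|p_{\theta_T})<\Phi-o(1)\big]\le N(\varepsilon+\lambda^{1/4})+o(1). \tag{2}
$$

The condition on $\kappa$ holds whenever $b\ge G/\sigma$. If training is symmetric under the maps $W$, Eq. (2) holds for the fixed target $P$ itself.

To construct masks, choose disjoint blocks $A_1,\dots,A_m$. Let $R$ be the remaining sites and let $B_i\subseteq R$ be a shell around $A_i$. Take a reference of the form

$$
q(x)=q_R(x_R)\prod_i k_i(x_{A_i}|x_{B_i}). \tag{3}
$$

Finite-range Gibbs states have this form, and states with finite Markov length have it approximately.

Given $x\sim p$, append independent decoys $y_i\sim k_i(\cdot|x_{B_i})$ and call the result $\tilde p$. Deleting $y_i$ undoes each gate exactly, and the decoys carry no symmetry charge. Thus $\tilde p$ lies in the phase of $p$ and has $p$ as a marginal.

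Let $W_s$ exchange $x_{A_i}$ with $y_i$ for all $i$ in a uniformly random set $s$. If each spin shares a four-valued token with its decoy, $W_s$ is a sitewise relabelling. For $p=qf$, Appendix B gives

$$
\lambda=\mathbb E_s\,\chi^2\big(p_{\setminus s}\,\big\|\,q_{\setminus s}\big), \tag{4}
$$

where the subscript means that the blocks in $s$ are erased. Conversely, if $f$ is bounded, a single query with tolerance of order $\lambda$ distinguishes every $W_s\tilde p$ from $\tilde q$. For these families, erasure therefore decides hardness in both directions.

*Unlearnable phases.—* Let $Z=\prod_jx_j$ be the parity of spins $x_j=\pm1$. Let $u$ be the uniform distribution and $u_\pm=(1\pm Z)u$. Appendices C and D construct the following masks, all with $\Phi\ge(1-\varepsilon)\log2$.

| Target | $\lambda$ | $\varepsilon$ |
|---|---|---|
| (i) $p\propto(1+Z)e^{-\beta H}$, with $H$ of bounded range and strength and $\beta$ finite; decoys of constant range | $e^{-\Omega(n)}$ | $e^{-\Omega(n)}$ |
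| (ii) $p=\mathcal N(u_+)$, with $\mathcal N$ parity preserving and locally reversible; decoys of range $O(\ell)$ | $2^{-\Omega(n/\ell^D)}$ | $\mathrm{poly}(n)\,\eta^{1/3}$ |
| (iii) Toric code syndromes at a fixed error rate in $(1/3,1/2)$; decoys of range $r\le\sqrt n/20$ | $e^{-\Omega(n/r^2)}$ | $\mathrm{poly}(n)\,e^{-\Omega(r)}$ |
| (iv) $u_+$ with two spins per token; no decoys | $2^{-n/2}$ | $0$ |

Row (ii) is the whole SWSSB phase of $u_+$. Any error in the equality $p=\mathcal N(u_+)$ is added to $\varepsilon$. With the swaps hidden, each state of this phase requires $\exp(n/\mathrm{polylog}\,n)$ unrestricted queries at inverse-polynomial tolerance.

In every row, symmetric noisy training on the fixed target ends with

$$
\mathrm{KL}\ge\log2-o(1)
$$

with probability $1-o(1)$, after any polynomial number of samples. In rows (i) and (iv) this persists for $e^{\Omega(n)}$ samples. In row (iii) it holds already for $r=\log^2n$, and $r=n^{1/3}$ extends it to $\exp(\Omega(n^{1/3}))$ samples. The value $\log2$ is the plateau seen numerically in Ref. [1].

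Away from the fixed point, symmetry of the learner alone cannot imply hardness. Each toric code syndrome has mean $(1-2w)^4$ at error rate $w$. Without decoys, a symmetric learner that knows the model can read the single-spin labels from this bias.

*Distributions on codes.—* Let $q$ be uniform on a local linear code, and let $p$ be any distribution on that code. For a parity operator $z$, let $\hat p(z)$ be its mean and $e(z)$ the number of elementary local moves that flip it. For a CSS code, $e(z)$ counts the violated $X$ checks. Define

$$
\Delta=\max_z|\hat p(z)|\,2^{-e(z)/2}, \tag{5}
$$

where $z$ ranges over operators that are not constant on the code.

Append random bits and apply an unknown reversible circuit of bounded range. Suppose $p$ and $q$ agree locally and there are polynomially many logical sectors. Appendix E shows that the two can be distinguished with polynomial SQ resources *if and only if* $\Delta\ge1/\mathrm{poly}(n)$. Local learners are limited by the weight of $z$, whereas general learners are limited by $e(z)$.

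Global parity has $\Delta^2=2^{-n}$. A straight rigid loop on an $L\times L$ torus has $\Delta^2=2^{-2L}$. A logical operator has $\Delta=1$.

For the uniform reference, $e(z)$ equals the weight of $z$. The LI condition of Ref. [1] bounds weight-$k$ coefficients by $O(e^{-n^{1-c_0}/k})$. Maximizing over $k$ gives

$$
\Delta=O\big(e^{-n^{(1-c_0)/2}}\big).
$$

Thus *every* state that is LI from $u$ obeys Eq. (2), with $\varepsilon=0$ and $\lambda=\Delta^2$, once a random bit is added to each token.

*Easiness of topological phases.—* Could a better mask hide logical information? Appendix F rules this out within the phase. Every state in the phase of a local code with $K$ sectors is learned from $n2^{O(\ell^D)}$ local queries and $K$ global ones. For polynomial $K$, the count is polynomial at constant range and quasi-polynomial at polylogarithmic range, as in the trivial phase [14].

*Discussions.—* LI covers two different situations. Charge that is lost under sparse erasure can be hidden from all SQ learners. Error-corrected information is hidden from local learners, but the local marginals determine a decoder that reveals it.

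Our results have four limits.

- The training bounds use clipping and gradient noise. Some restriction is necessary, since Gaussian elimination finds an exact parity constraint from raw samples.
- The fixed-target statement needs symmetric training. Networks that share weights across unlabelled sites, as in the experiments of Ref. [1], are covered only for a random relabelling.
- We do not prove row (iii) between the threshold near $0.11$ and $1/3$.
- The upper bounds count queries, not running time.

## Appendix A: Hardness from small alignment

Write $\langle\phi,\psi\rangle=\mathbb E_Q\phi\psi$, $f_W=f\circ W^{-1}$ and $g_W=f_W-1$. Since $WQ=Q$, we have $\|WP-Qf_W\|=\varepsilon$.

**Theorem 1.** *Let $(Q,f,W)$ be a mask for $P$, with $W$ independent of the learner.*

*(a) For $T$ queries of tolerance $\tau>\varepsilon$, there is a valid oracle for $WP$ whose answers are all exact means under $Q$, except with probability $T\lambda/(\tau-\varepsilon)^2$.*

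*(b) The total variation distance between noisy training trajectories on $WP$ and on $Q$, averaged over $W$, is at most $\frac N2(\varepsilon+\sqrt\lambda\,e^{\kappa^2/2})$.*

*(c) Fix a distribution $\rho$ and $0<\delta\le1/2$, and set $\Lambda=\log[(1+\max f)/\delta]$. Except with probability $\lambda(2+\log^2\delta)/\delta^2$ over $W$,*

$$
\mathrm{KL}(WP\|\rho)\ge\Phi-3\delta-\varepsilon(1+\Lambda).
$$

*(d) If training is symmetric under $W$, the final KL divergence has the same law for the targets $P$ and $WP$.*

*Proof.* (a) The queries made in the run on $Q$ are independent of $W$. Each obeys

$$
|\mathbb E_{WP}\phi-\mathbb E_Q\phi|\le\varepsilon+|\langle\phi,g_W\rangle|,\qquad \mathbb E_W\langle\phi,g_W\rangle^2\le\lambda .
$$

Apply Markov's inequality and a union bound.

(b) Fix the current parameters. Let $\psi(x)$ be the clipped gradient divided by $b\sigma$, so that $|\psi|\le\kappa$. Relative to the standard Gaussian, $\psi(x)+\xi$ has density

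$$
L_y(x)=e^{\psi(x)\cdot y-|\psi(x)|^2/2},\qquad \mathbb E_yL_y(x)^2\le e^{\kappa^2}.
$$

The laws of $\psi(x)+\xi$ under $WP$ and $Q$ differ in $\ell_1$ by at most $\varepsilon+\mathbb E_y|\langle L_y,g_W\rangle|$. By the definition of $\lambda$ and Cauchy–Schwarz, the average of this over $W$ is at most $\varepsilon+\sqrt\lambda e^{\kappa^2/2}$.

Now replace the $b$ samples one at a time. The other samples contribute an independent shift, which cannot increase the distance. Finally, couple the two runs until they first differ and sum over steps. The expectation at each step is bounded using the run on $Q$, which is independent of $W$.

(c) On the support of $Q$, put $h=\rho/Q$ and $\psi=\log(h+\delta)$. Jensen's inequality gives $\mathbb E_Q\psi\le\delta$. Since $\log^2v\le v$ for $v\ge1$, we also have $\mathbb E_Q\psi^2\le2+\log^2\delta$. Hence $\langle\psi,g_W\rangle\le\delta$ except with the stated probability.

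Define $F=\log[\delta+f_W/(h+\delta)]$ on the support of $Q$, and $F=\log\delta$ elsewhere. Then $|F|\le\Lambda$ and $\mathbb E_\rho e^F\le1+\delta+\varepsilon$. The variational formula for relative entropy gives

$$
\mathrm{KL}(WP\|\rho)\ge\mathbb E_{WP}F-\log\mathbb E_\rho e^F
\ge\Phi-\mathbb E_Q\psi-\langle\psi,g_W\rangle-\varepsilon\Lambda-\delta-\varepsilon .
$$

(d) The gradient at $(W\theta,Wx)$ is a permutation of the gradient at $(\theta,x)$. Clipping, noise, initialization and updates all respect this permutation. It therefore maps a run on $P$ to a run on $WP$, preserving the KL divergence. ∎

The output of a run on $Q$ is independent of $W$, so (c) applies to it. Taking $\delta=1/n$ and using (b) proves Eq. (2).

Full-batch descent on one data set of size $M$, the setting of Ref. [1], is also covered. The bound in (b) becomes

$$
\frac{G}{2\sigma}\Big[\sqrt{T/M}+T(\varepsilon+\sqrt\lambda)\Big].
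$$

For the first term, compare with the run that uses population gradients. Along that run the empirical gradient has mean squared error at most $G^2/M$, so the KL divergence between trajectories is at most $TG^2/(2M\sigma^2)$. Pinsker's inequality applies. For the second term, the definition of $\lambda$, applied to each coordinate, shows that the population gradients under $WP$ and $Q$ differ on average by at most $G(\varepsilon+\sqrt\lambda)$.

## Appendix B: Decoys and erasure

**Theorem 2.** *Let $q$ have the form (3), let $f(x)\ge0$, and put $g=f-1$. Then $(\tilde q,f,W_s)$ is a mask for $\tilde p$ with $\varepsilon=\|p-qf\|$ and*

$$
\lambda=\mathbb E_s\,c(s),\qquad c(s)=\mathbb E_q\Big[\big(\mathbb E_q[g\mid x_{\setminus s}]\big)^2\Big].
$$

*If $p=qf$, Eq. (4) holds, and one query has means differing by $\lambda/\max|g|$ under $W_s\tilde p$ and $\tilde q$, for every $s$.*

*Proof.* Under $\tilde q$ and given $x_R$, all blocks and decoys are independent, and $x_{A_i}$ and $y_i$ have the same law. Thus $W_s\tilde q=\tilde q$. Appending decoys preserves $\ell_1$ distances, which gives $\varepsilon$.

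Given $x_{\setminus s}$, the variables $g$ and $g\circ W_s$ are independent and identically distributed. Therefore

$$
\langle g\circ W_s,g\circ W_{s'}\rangle=c(s\oplus s').
$$

The alignment is the top eigenvalue of the operator $\mathbb E_s|g\circ W_s\rangle\langle g\circ W_s|$. This equals the top eigenvalue of the Gram matrix $2^{-m}c(s\oplus s')$. That matrix is nonnegative, and all its row sums equal $\mathbb E_sc(s)$, so this is its top eigenvalue.

If $p=qf$, then $\mathbb E_q[f\mid x_{\setminus s}]=p_{\setminus s}/q_{\setminus s}$, which gives Eq. (4). The required query is $\mathbb E_{s'}[g\circ W_{s'}]/\max|g|$. ∎

For $f=1+Z$, let $\mu_i(x_{B_i})$ be the mean parity of $A_i$ under $k_i$. Then $c(s)=\mathbb E_q\prod_{i\in s}\mu_i^2$, and

$$
\lambda=\mathbb E_q\prod_i\frac{1+\mu_i^2}{2},\qquad \Phi=\mathbb E_q[f]\log2\ge(1-\varepsilon)\log2 . \tag{6}
$$

Any distribution $q_0$ defines a reference (3) through its marginal on $R$ and its conditionals $k_i=q_0(x_{A_i}|x_{B_i})$. Let $C_i$ be the complement of $A_iB_i$, and let $S$ denote entropy under $q_0$. Conditioning reduces entropy, so

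$$
\tfrac12\|q_0-q\|^2\le\mathrm{KL}(q_0\|q)=\sum_iS(A_i|B_i)-S(A_1\cdots A_m|R)\le\sum_iI(A_i:C_i|B_i). \tag{7}
$$

## Appendix C: Hardness of SWSSB states

We first show that local reversibility supplies the required Markov property.

**Lemma 3.** *Let $\mathcal N$ be locally reversible on $\rho_0$, with range $\ell$ and error $\eta$. Let $A$ be a ball and $A^+$ its $\ell$-neighbourhood. Let $\mathcal H$ be a channel that acts within bounded distance of $A^+$ and ignores its input on $A^+$. Suppose $\mathcal N\mathcal H\rho_0$ and $\mathcal N\rho_0$ agree outside $A$. Then, for a shell $B$ of width $O(\ell)$, the state $\mathcal N\mathcal H\rho_0$ satisfies*

$$
I(A:C|B)\le\mathrm{poly}(n)\,\eta^{2/3}.
$$

*Proof.* Let $F$ be the set of gates in the forward light cone of the support of $\mathcal H$. Then $\mathcal N=\mathcal N_F\mathcal N_{F^c}$, and $\mathcal H$ commutes with $\mathcal N_{F^c}$. Let $\tilde{\mathcal N}_F$ apply the partners of the gates in $F$ in reverse order.

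A gate of $F$ overlaps no later gate outside $F$. Each cancellation can therefore be performed on the corresponding $\rho_{t-1}$, at cost $\eta$. This gives

$$
\|\tilde{\mathcal N}_F\mathcal N\rho_0-\mathcal N_{F^c}\rho_0\|\le\eta':=n\ell\eta .
$$

Hence $\mathcal R=\mathcal N_F\mathcal H\tilde{\mathcal N}_F$ maps $\mathcal N\rho_0$ to within $\eta'$ of $\mathcal N\mathcal H\rho_0$.

Under $\tilde{\mathcal N}_F$, the input on $A$ influences only $A^+$, which $\mathcal H$ ignores. So $\mathcal R$ is a channel from $B$ to $AB$. It recovers $\mathcal N\mathcal H\rho_0$ from that state's own marginal on $BC$, with error $\eta'$. Data processing and the Fannes inequality give

$$
I(AB:C)-I(B:C)=O\big(\eta'[n+\log(1/\eta')]\big). \qquad ∎
$$

**Theorem 4.** *Rows (i), (ii) and (iv) of the table hold.*

*Proof.* (i) Let $q\propto e^{-\beta H}$ and $f=1+Z$. Choose $m=\Omega(n)$ single-site blocks with disjoint interaction neighbourhoods. Equation (3) is then exact. Bounded local fields give $|\mu_i|\le t$ for a constant $t<1$. By Eq. (6), $\lambda\le[(1+t^2)/2]^m$. Also $\varepsilon=|\mathbb E_qZ|\le t^m$.

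(ii) Let $q_0=\mathcal N(u)$. Parity preservation gives $p=(1+Z)q_0$. Take each $A_i$ to be a ball of radius $\ell$.

Flipping the input spin at the centre of $A_i$ exchanges $u_+$ and $u_-$, and cannot affect the output outside $A_i$. Thus $\mathcal N(u_+)$, $\mathcal N(u_-)$ and $q_0$ agree outside $A_i$. It follows that $\mathbb E_{q_0}[Z\mid x_{A_i^c}]=0$, and so $\mu_i=0$. Equation (6) gives $\lambda=2^{-m}$.

Apply Lemma 3 with $\rho_0=u_+$ and with $\mathcal H$ resampling $A_i^+$ uniformly, so that $\mathcal Hu_+=u$. Disjoint shells of width $O(\ell)$ allow $m=\Omega(n/\ell^D)$. Equation (7) then yields

$$
\varepsilon\le2\|q_0-q\|\le\mathrm{poly}(n)\,\eta^{1/3}.
$$

(iv) Take $Q=u$ and $f=1+Z$, with $n$ even. On each token in $s$, let $W_s$ send $(x,x')$ to $(xx',x')$. The $2^{n/2}$ functions $Z\circ W_s$ are distinct parities, hence orthonormal. Therefore $\lambda=2^{-n/2}$. ∎

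## Appendix D: Syndrome distribution of the toric code

Flip each edge of an $L\times L$ torus with probability $w$. Let $p$ be the law of the $n=L^2$ vertex syndromes. We use disagreement percolation [15]. Related bounds on conditional mutual information for the noisy code state appear in Ref. [16].

**Theorem 5.** *Row (iii) holds for every fixed $w\in(1/3,1/2)$.*

*Proof.* We need three standard facts about bond percolation at a fixed density above $1/2$. They follow from exponential decay of dual connectivity [17]. Distances are in the maximum norm.

1. For any small fixed $c>0$, with probability $1-e^{-\Omega(L)}$ exactly one cluster has diameter at least $cL$, and its diameter is at least $L/4$.
2. A given vertex lies in a cluster of diameter at least $L/4$ with probability at least a constant $\vartheta>0$.
3. For $r\le L/20$, with probability $1-O(e^{-\Omega(r)})$ the box of radius $r$ about a vertex contains an open circuit surrounding that vertex, and the outermost such circuit is joined to distance $L/3$ by an open path.

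*The reference.* Generate the noise by opening each edge with probability $2w$ and flipping each open edge with probability $1/2$. Given the open set $O$,

$$
p(x|O)=2^{-n}\prod_X(1+Z_X),
$$

where $X$ ranges over clusters and $Z_X$ is the parity on $X$.

Since $w>1/3$, there is an integer $J$ with $(1-1/J)w>1-2w$. Put $d(X)=1+\operatorname{diam}X$. Let $a(X)$ be $J^{-1}\log_2[L/(4d(X))]$ truncated to $[0,1]$. Keeping the same law for $O$, define

$$
q_0(x|O)=2^{-n}\prod_X\big(1+a(X)Z_X\big). \tag{8}
$$

By fact 1, with probability $1-e^{-\Omega(L)}$ one cluster has $a=0$ and all others have $a=1$. On that event $p(\cdot|O)=(1+Z)q_0(\cdot|O)$. Hence

$$
\|p-(1+Z)q_0\|\le e^{-\Omega(L)}.
$$

*The posterior is supercritical.* Suppose opening an edge merges clusters with values $a\le a'$. The new cluster has $d$ at most twice the larger old value, so its value $a''$ lies in $[a-1/J,a]$. Compare the affected factors in Eq. (8).

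- If both parities are even, the old weight is at most $2(1+a)$ and the new one is at least $(1+a)(1-1/J)$.
- If both are odd, the old weight is at most $1$ and the new one is at least $1$.
- Otherwise, the old weight is at most $2(1-a)$ and the new one is at least $1-a$.

Opening any edge thus multiplies Eq. (8) by at least $(1-1/J)/2$. The prior odds are $2w/(1-2w)$. So, given $x$ and all other edges, each edge is open with probability at least some constant $\pi>1/2$. By averaging, the same holds given any subset of this information.

Fix a vertex $v$ and condition on all other syndromes. The open set then dominates percolation of density $\pi$. If the cluster of $v$ has $a=0$, then $x_v$ is unbiased. Fact 2 therefore gives

$$
\big|\mathbb E_{q_0}[x_v\mid x_{v^c}]\big|\le1-\vartheta. \tag{9}
$$

*The conditionals are local.* Take two configurations of $x_{v^c}$ that agree in the box of radius $r$ about $v$. Sample their posterior open sets edge by edge, using common uniform variables $U_e$. Call an edge good if $U_e\le\pi$. Good edges are open in both samples.

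Explore inwards from outside the box, crossing only edges that are not good. This finds the outermost good circuit around $v$ without revealing any edge inside it. Then reveal all remaining edges outside the circuit. By fact 3, except with probability $O(e^{-\Omega(r)})$, the circuit exists and is joined to distance $L/3$ by good edges outside it.

On this event its cluster has $a=0$ in both samples, whatever the interior edges are. Every other cluster lies wholly inside or wholly outside the circuit. Equation (8) factorizes, so the conditional law of $x_v$ is the same in both samples. Consequently $q_0(x_v|x_{v^c})$ is uniformly within $O(e^{-\Omega(r)})$ of the conditional given the box alone.

Choose $m=\Omega(n/r^2)$ vertices with disjoint boxes, and form $q$ as in Eq. (3). Sampling these vertices in turn gives $\|q_0-q\|=O(me^{-\Omega(r)})$, which bounds $\varepsilon$. Equation (9) gives $|\mu_i|\le1-\vartheta$, and Eq. (6) bounds $\lambda$. ∎

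## Appendix E: Query complexity on local codes

A *local code* $\mathcal C\subseteq\mathbb F_2^n$ has checks of bounded diameter. It also has *moves* $v_1,\dots,v_m\in\mathcal C$ of bounded diameter. There are boundedly many checks and moves per site. We require that a codeword supported in a ball, of radius up to some fixed power of $n$, be a sum of moves within bounded distance of that ball. The full space and the loop code on a torus are examples.

The *sectors* are the $K$ cosets in $\mathcal C$ of the span of the moves. For $p$ supported on $\mathcal C$, set

$$
\hat p(z)=\mathbb E_p(-1)^{z\cdot x},\qquad \omega(z)=(z\cdot v_j)_{j\le m},\qquad e(z)=|\omega(z)| .
$$

Let $q$ be uniform on $\mathcal C$. Append one uniform bit $a_j$ for each move, obtaining $P$ from $p$ and $Q$ from $q$. Thus $Q$ is uniform on $\Omega=\mathcal C\times\mathbb F_2^m$.

**Theorem 6.** *(a) There is a mask for $P$, consisting of constant-depth reversible circuits, with $\varepsilon=0$, $\Phi=\mathrm{KL}(p\|q)$ and $\lambda=\Delta^2$. For $\mathcal C=\mathbb F_2^n$ with single-spin moves, it consists of sitewise relabellings.*

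*(b) Fix a constant $\ell$, and suppose $p$ and $q$ agree on balls of a sufficiently large constant radius. Let $U$ be an unknown bijection such that $U$ and $U^{-1}$ have range $\ell$. Then $UP$ can be distinguished from $UQ$ with a number of queries and an inverse tolerance bounded by $\mathrm{poly}(n,K,1/\Delta)$.*

*Proof.* (a) Take $f=p/q$. For uniform $c\in\mathcal C$ and $s\in\mathbb F_2^m$, set

$$
W(x,a)=\Big(x+c+\sum_js_ja_jv_j,\ a\Big).
$$

This is an involution preserving $Q$. Expanding in the characters of $\Omega$,

$$
\langle\phi,g_W\rangle=\sum_{z\ne0}\hat p(z)(-1)^{z\cdot c}\,\hat\phi\big(z,s\wedge\omega(z)\big),
$$

where $z$ runs over $\mathbb F_2^n/\mathcal C^\perp$. Averaging the square over $c$ removes the cross terms. Averaging over $s$ then gives

$$
\sum_{z\ne0}\hat p(z)^2\,2^{-e(z)}\sum_{y\le\omega(z)}\hat\phi(z,y)^2\le\Delta^2\langle\phi,\phi\rangle .
$$

A single character attains equality.

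(b) The set $U\Omega$ is defined by constraints of bounded diameter. On balls large enough to contain them, $UP$ and $UQ$ have equal marginals. These probabilities are multiples of a fixed power of $1/2$, so $O(n)$ queries of constant tolerance determine them exactly.

Choose any admissible $U'$ for which $U'Q$ has these marginals. Then $U'\Omega\subseteq U\Omega$, and counting gives equality. Hence $V=U'^{-1}U$ permutes $\Omega$. After composing queries with $U'^{-1}$, the learner faces either $VP$ or $Q$.

Let $z$ attain $\Delta$, and let $h$ be the character $(-1)^{z\cdot x}$ composed with $V^{-1}$. Its mean is $\hat p(z)$ under $VP$ and zero under $Q$.

Consider adding a move, or flipping an ancilla bit, beyond a sufficiently large constant distance from the $e(z)$ moves that flip $z$. This changes the image under $V^{-1}$ only in a ball of bounded radius. The change in $x$ is a sum of nearby moves, none of which flips $z$. So $h$ is unchanged.

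Thus $h$ is a $\pm1$ function on a known quotient of $\Omega$ of size $M\le K2^{O(e(z))}$. By Parseval, its Fourier coefficients have $\ell_1$ norm at most $\sqrt M$, and its constant coefficient is zero. Some nontrivial character of the quotient therefore has mean of magnitude at least $\Delta/\sqrt M$ under $VP$. All such characters have mean zero under $Q$. Query each with tolerance $\Delta/(3\sqrt M)$. Since $2^{e(z)}\le\Delta^{-2}$, the claim follows. ∎

Part (a) and Theorem 1(a) show that distinguishing requires $T/\tau^2=\Omega(\Delta^{-2})$, once $\ell$ is large enough to include the mask. For polynomial $K$, the two bounds are polynomially related.

## Appendix F: Learning topological phases

Let $\mathcal P(\ell,\eta)$ be the set of states $\mathcal N\rho_0$, where $\rho_0$ is a mixture of the uniform distributions on the sectors of a known local code, and $\mathcal N$ is locally reversible on $\rho_0$ with range $\ell\le\mathrm{polylog}(n)$ and error $\eta$. The learner is given neither $\mathcal N$ nor $\rho_0$.

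**Theorem 7.** *Every $p\in\mathcal P(\ell,\eta)$ can be learned to $\ell_1$ error $\mathrm{poly}(n)\,\eta^{1/3}$. It suffices to make $n2^{O(\ell^D)}$ local queries of tolerance $\eta2^{-O(\ell^D)}$ and $K$ further queries of tolerance $\eta/K$.*

The class grows with $\eta$, so $\eta$ may be taken inverse polynomial when the actual error is negligible.

*Proof.* We write $\approx$ and $\lesssim$ for relations that hold up to an additive $\mathrm{poly}(n)\eta^{1/3}$.

Apply Lemma 3 to the circuit that prepares $p$. Let $\mathcal H$ resample $A^+$ uniformly subject to the checks. This fixes every mixture of sectors, because codewords supported in $A^+$ are sums of moves. By Pinsker's inequality,

$$
p\approx p_{AB}\,p_{C|B} \tag{10}
$$

for every ball $A$ of radius $O(\ell)$, with a shell $B$ of width $O(\ell)$.

The learner estimates all marginals on these sets $AB$ to error $\eta$. It then picks any $\rho=\mathcal N\rho_0$ in the class that is consistent with the estimates. Such a state exists, since $p$ is one.

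Let $h$ be the gate diameter and $d$ the depth of this circuit. Let $\tilde{\mathcal N}_t$ be the layer of partners of $\mathcal N_t$. Define $p_d=p$ and $p_{t-1}=\tilde{\mathcal N}_tp_t$. We claim that any channels $\mathcal F,\mathcal F'$ supported in a common ball of radius $(t+1)h+O(1)$ satisfy

$$
\|(\mathcal F-\mathcal F')p_t\|\lesssim\|(\mathcal F-\mathcal F')\rho_t\|. \tag{11}
$$

For $t=d$, take that ball as $A$. By Eq. (10), $p$ is obtained approximately from $p_{AB}$ by a channel that does not touch $A$. Hence

$$
\|(\mathcal F-\mathcal F')p\|\lesssim\|(\mathcal F-\mathcal F')p_{AB}\|\lesssim\|(\mathcal F-\mathcal F')\rho_{AB}\|\le\|(\mathcal F-\mathcal F')\rho\|.
$$

To pass from $t$ to $t-1$, split layer $t$ into the near gates, which meet the ball, and the far gates. The far gates commute with $\mathcal F$ and $\mathcal F'$. Local reversibility gives $\tilde{\mathcal N}_{\rm near}\rho_t\approx\mathcal N_{\rm far}\rho_{t-1}$. Therefore

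$$
\|(\mathcal F-\mathcal F')p_{t-1}\|
\le\|(\mathcal F-\mathcal F')\tilde{\mathcal N}_{\rm near}p_t\|
\lesssim\|(\mathcal F-\mathcal F')\tilde{\mathcal N}_{\rm near}\rho_t\|
\lesssim\|(\mathcal F-\mathcal F')\rho_{t-1}\|.
$$

The errors add over layers, which proves Eq. (11).

For a gate $\nu$ in layer $t$, we have $\nu\tilde\nu\rho_t\approx\rho_t$. Equation (11), with $\mathcal F'$ the identity, gives $\nu\tilde\nu p_t\approx p_t$. Summing the errors over all gates yields $\mathcal Np_0\approx p$.

At $t=0$, every move fixes $\rho_0$. So does the channel that flips one bit of a given check when that check is violated. By Eq. (11), $p_0$ is approximately invariant under every move and approximately satisfies every check. Applying each move independently with probability $1/2$ shows that $p_0$ is close to a mixture of sectors.

The weight of a sector under $p_0$ is the mean under $p$ of the query

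$$
x\mapsto\Pr\big[\tilde{\mathcal N}_1\cdots\tilde{\mathcal N}_d(x)\text{ lies in that sector}\big].
$$

The learner makes these $K$ queries, chooses the probability vector nearest to the answers, and outputs $\mathcal N$ applied to the corresponding mixture. The output is within $\mathrm{poly}(n)\eta^{1/3}$ of $\mathcal Np_0$, and hence of $p$. ∎
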